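\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The Cartan decomposition of real spherical spaces]{Flats meeting all orbits and the\\ Cartan decomposition of real spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

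\begin{abstract}
Let $H$ be a subgroup of a real reductive group $G$ with an open orbit on the variety of minimal parabolic subgroups. We prove that some flat of the symmetric space $G/K$, of dimension equal to the cohomogeneity, meets all $H$-orbits. Thus every real spherical space admits a decomposition $G=KAH$. For reductive $H$ this was conjectured by Kobayashi and proved by Tanaka; our argument needs neither reductivity nor any classification. We also show that the compact set in the polar decomposition of Knop, Kr\"otz, Sayag and Schlichtkrull can be taken to be $K$, and that an algebraic subgroup is real spherical if and only if some flat meets all of its orbits.
\end{abstract}

\maketitle

\section{Introduction and main results}

A basic way to describe an isometric action is to exhibit a simple submanifold that meets all of its orbits. On a symmetric space $M=G/K$ of nonpositive curvature the first candidates are the flats. A maximal flat meets all orbits of a subgroup $H\subset G$ precisely when $G=KAH$ after conjugating $H$, where $G=KAN$ is an Iwasawa decomposition.

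The classical instances are $H=K$, $H=N$, and the symmetric subgroups of $G$~\cite{FJ}, \cite{Rossmann}. In all of them $H$ has an open orbit on $G/Q$, where $Q$ is a minimal parabolic subgroup. Subgroups with this property, and the corresponding spaces $G/H$, are called \emph{real spherical}. Kobayashi~\cite{Kobayashi} conjectured in 1995 that a decomposition $G=KAH$ exists for every reductive real spherical subgroup. After work on particular cases, see~\cite{DKS} and~\cite{KSS}, the conjecture was proved by Tanaka~\cite{Tanaka} with the help of classification results for reductive real spherical pairs~\cite{KKPS}.

Less is known when $H$ is not reductive. For an algebraic real spherical space $Z=G/H$, Knop, Kr\"otz, Sayag and Schlichtkrull~\cite[\S5]{KKSS} obtained the polar decomposition
\begin{equation}\label{eq:KKSS}
G=\mathcal{F}'\,K\,A_Z^-\,\mathcal{F}\,H,
\end{equation}
where $\mathcal{F}$ and $\mathcal{F}'$ are finite sets and $A_Z^-$ is the exponential of the compression cone. Because of $\mathcal{F}'$, this says that every orbit passes within bounded distance of finitely many flats, but not that it meets them. For complex spherical spaces an exact decomposition was conjectured by Batyrev and by Kaveh and Manon, see~\cite{KM}, and Timashev~\cite{Timashev} showed that $K\backslash G/H$ is homeomorphic to the valuation cone. To our knowledge, the existence of a flat meeting all orbits has remained open for nonreductive $H$, even in the complex case.

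In this article we solve this problem and prove a converse. Throughout, $G$ is a connected closed group of real matrices that is stable under transposition, and $K$ is its subgroup of orthogonal matrices. Thus $M=G/K$ is the product of a Euclidean space and a symmetric space of noncompact type. The group $H$ is any Lie subgroup of $G$ with countably many components, not necessarily closed. The cohomogeneity is the least codimension of an orbit.

\begin{theo}\label{th:flat}
Let $H$ be a real spherical subgroup of $G$. Then there is a flat of $M$ that meets every $H$-orbit and whose dimension is the cohomogeneity of the $H$-action. This number equals the real rank of $G/H$. Moreover, every open double coset in $Q\backslash G/H$ contains an element $g$ such that
\[
G=KAgH.
\]
\end{theo}

The proof bears a resemblance to the work of D\'iaz-Ramos, Dom\'inguez-V\'azquez and Otero~\cite{DDO} on cohomogeneity one actions. To explain it we need some notation; details, and the definition of the real rank, are given in Section~\ref{sec:prelim}. A set $\Phi$ of simple roots determines a parabolic subgroup $Q_\Phi=N_\Phi L_\Phi$, a semisimple group $S_\Phi\subset L_\Phi$, a boundary component $B_\Phi=S_\Phi\cdot o$, and a totally geodesic submanifold $F_\Phi=L_\Phi\cdot o$, which is the product of $B_\Phi$ and a flat. The canonical extension of Berndt and Tamaru~\cite{BT} enlarges an action on a boundary component by the horospherical subgroups, so that all the new orbits still meet that boundary component. In~\cite{DDO} this is run backwards. A cohomogeneity one action is pushed down to smaller and smaller boundary components, reducible ones included, until no further descent is possible, and is then read off from the last one.

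That descent requires $H$ to lie in a proper parabolic subgroup. We show that an action can also be pushed down when $H$ is \emph{transversal} to $Q$, and that one then arrives at a transitive action on a boundary component. The original action need not be a canonical extension, but it degenerates to one.

\begin{theo}\label{th:reduction}
Let $H$ be a real spherical subgroup of $G$. There is a set $\Phi$ of simple roots such that every open double coset in $Q\backslash G/H$ contains an element $g$ for which $H'=gHg^{-1}$ has the following properties:
\begin{enumerate}[{\rm (i)}]
\item $F_\Phi$ meets every $H'$-orbit in $M$.
\item $H'\cap Q_\Phi=H'\cap L_\Phi$, and this group contains $S_\Phi$.
\item If $X\in\g{a}_\Phi$ and $\alpha(X)<0$ for all simple roots $\alpha\notin\Phi$, then
\[
\lim_{t\to\infty}\Ad(\exp tX)\g{h}'=(\g{h}'\cap\g{l}_\Phi)\oplus\theta\g{n}_\Phi.
\]
\end{enumerate}
\end{theo}

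For algebraic $H$, items (ii) and (iii) belong to the local structure theory of Knop, Kr\"otz and Schlichtkrull~\cite{KKS}, \cite{KKSS}. The new assertion is that they can be achieved together with~(i). In place of the maximal subalgebras used in~\cite{DDO}, we find the boundary component by maximizing a $(Q\times H)$-semi-invariant function on each coset $Kg$. Geometrically, this minimizes along each orbit a Busemann function corrected by a character of $H$. The logarithmic derivative of a semi-invariant is the standard tool behind local structure theorems~\cite{BLV}, \cite{Knop}, \cite{KKS}. Obtaining normal forms from extrema on a compact orbit goes back at least to Hunt~\cite{Hunt}.

Our first application concerns the compression cone. Let $V$ be a finite-dimensional irreducible real or complex $G$-module, with an inner product for which $K$ acts by isometries and $\g{a}$ by self-adjoint operators. Let $\mu$ be its lowest restricted weight, and let $v\in V$ span an $H$-invariant line. Writing $w_\nu$ for the component of weight $\nu$ of $w\in V$, we define the polyhedral cone
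\[
\mathcal{C}(g)=\{X\in\g{a}:\nu(X)\leq\mu(X)\text{ whenever }(gv)_\nu\neq0\},\qquad g\in G.
\]

\begin{theo}\label{th:cone}
Let $H$ be a real spherical subgroup of $G$, and let $V$ and $v$ be as above. There are representatives $g_1,\dots,g_s$ of the open double cosets in $Q\backslash G/H$, each with the properties listed in Theorem~\ref{th:reduction}, such that
\[
G=\bigcup_{i=1}^s K\exp(\mathcal{C}(g_i))\,g_iH.
\]
\end{theo}

If $H$ is algebraic and $V$ is a regular $H$-semispherical module in the sense of~\cite{KKSS}, then $\mathcal{C}(g_i)$ is the preimage in $\g{a}$ of the compression cone at the base point $g_iH$; see~\cite[\S5]{KKSS}. Hence~\eqref{eq:KKSS} holds with $\mathcal{F}'=\{e\}$ for suitable base points. If $G$ and $H$ are complex algebraic groups, then $s=1$ and the compression cone is, up to sign, the valuation cone~\cite{Brion}. We thus obtain the existence part of the decomposition conjectured in~\cite{KM}. We do not claim that the cone meets each $K$-orbit only once.

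The second application is a geometric characterization of real sphericity. We call $H$ \emph{algebraic} if $\Ad(H)$ has finite index in a real algebraic subgroup of $\Aut(\g{g})$.

\begin{theo}\label{th:converse}
For an algebraic subgroup $H$ of $G$ the following conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $H$ is real spherical.
\item Some flat of $M$ meets every $H$-orbit.
\item $G=\Omega A\mathcal{F}H$ for a compact set $\Omega$ and a finite set $\mathcal{F}$.
\end{enumerate}
\end{theo}

\begin{remark}(\emph{Hyperpolar and cohomogeneity one actions.})
A proper action is hyperpolar if some flat meets all orbits perpendicularly. This holds for every proper action of cohomogeneity one. By Theorems~\ref{th:flat} and~\ref{th:converse}, a closed algebraic subgroup acting hyperpolarly is real spherical. Moreover, a closed algebraic subgroup acts with cohomogeneity one if and only if it is real spherical of real rank one. So for $M$ of noncompact type, the classification of cohomogeneity one actions completed in~\cite{DDO} and~\cite{SLS} describes, up to orbit equivalence on $M$, all algebraic real spherical subgroups of real rank one.
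\end{remark}

Two examples mark the limits of these results. The flat in Theorem~\ref{th:flat} cannot in general be chosen perpendicular to the orbits (Example~\ref{ex:triple}). The implication (ii)$\Rightarrow$(i) of Theorem~\ref{th:converse} fails for some closed connected subgroups that are not algebraic (Example~\ref{ex:nonalgebraic}).

\medskip
Section~\ref{sec:prelim} fixes the notation for parabolic and real spherical subgroups. In Section~\ref{sec:weight} we construct the functions to be maximized and determine their critical points. Theorems~\ref{th:flat} and~\ref{th:reduction} are proved in Section~\ref{sec:structural}. Section~\ref{sec:applications} contains the proofs of Theorems~\ref{th:cone} and~\ref{th:converse} and the two examples.

\section{Parabolic subgroups and real spherical subgroups}\label{sec:prelim}

We collect the structure theory that will be needed (\S\ref{subsec:parabolic}) and some elementary facts on open double cosets (\S\ref{subsec:spherical}). Our notation is close to that of~\cite{BT} and~\cite{DDO}. A general reference is~\cite[Chapter~VII]{Knapp}.

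\subsection{Parabolic subgroups}\label{subsec:parabolic}
Let $o=eK$, let $\theta Y=-Y^{T}$, and let $\g{g}=\g{k}\oplus\g{p}$ be the Cartan decomposition. The inner product $\langle Y,Y'\rangle=-\tr(Y\,\theta Y')$ on $\g{g}$ induces inner products on the exterior powers of $\g{g}$. Fix a maximal abelian subspace $\g{a}\subset\g{p}$, with restricted roots $\Sigma$, positive roots $\Sigma^+$, simple roots $\Lambda$ and root spaces $\g{g}_\alpha$. We write $K_0=Z_K(\g{a})$, $\g{g}_0=\g{k}_0\oplus\g{a}$, $\g{n}=\bigoplus_{\alpha\in\Sigma^+}\g{g}_\alpha$ and $Q=K_0AN$. The group $K$ is connected and $G=QK$. The maximal flats of $M$ are the sets $gA\cdot o$, $g\in G$.

For $\lambda\in\g{a}^*$ let $X_\lambda\in\g{a}$ be the dual vector. We call $\lambda$ dominant if $\lambda(X_\alpha)\geq0$ for all $\alpha\in\Sigma^+$. We extend $\lambda$ to $\g{g}$ by $\lambda(Y)=\tr(X_\lambda Y)$. This extension vanishes on $\g{k}\oplus\g{n}$, and it is fixed by $x\in G$ under the coadjoint action if and only if $\Ad(x)X_\lambda=X_\lambda$.

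Given $\Phi\subset\Lambda$, let $\Sigma_\Phi$ be the set of roots in the span of $\Phi$, let $\Sigma_\Phi^+=\Sigma_\Phi\cap\Sigma^+$, and put
\[
\g{a}_\Phi=\bigcap_{\alpha\in\Phi}\ker\alpha,\qquad
\g{a}^\Phi=\sum_{\alpha\in\Phi}\R X_\alpha,\qquad
\g{n}^\Phi=\bigoplus_{\alpha\in\Sigma_\Phi^+}\g{g}_\alpha,\qquad
\g{n}_\Phi=\bigoplus_{\alpha\in\Sigma^+\setminus\Sigma_\Phi^+}\g{g}_\alpha.
\]
Then $\g{a}=\g{a}_\Phi\oplus\g{a}^\Phi$ is an orthogonal sum, and $\g{l}_\Phi=\theta\g{n}^\Phi\oplus\g{g}_0\oplus\g{n}^\Phi$ is the Lie algebra of $L_\Phi=Z_G(\g{a}_\Phi)$. Let $\g{s}_\Phi$ be the ideal of $\g{l}_\Phi$ generated by $\g{n}^\Phi$. It is semisimple, it contains $\g{a}^\Phi$, and it is generated as a Lie algebra by $\g{n}^\Phi$ and $\theta\g{n}^\Phi$. If $S_\Phi$, $N^\Phi$ and $N_\Phi$ denote the connected subgroups with Lie algebras $\g{s}_\Phi$, $\g{n}^\Phi$ and $\g{n}_\Phi$, then
\[
L_\Phi=K_0AS_\Phi,\qquad Q_\Phi=N_\Phi L_\Phi\supset Q,\qquad Q\cap L_\Phi=K_0AN^\Phi.
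\]
As in the introduction, $B_\Phi=S_\Phi\cdot o$ and $F_\Phi=L_\Phi\cdot o$.

Define $2\rho=\sum_{\alpha\in\Sigma^+}(\dim\g{g}_\alpha)\alpha$. Let $2\rho^\Phi$ be the same sum taken over $\Sigma_\Phi^+$, and put $\rho_\Phi=\rho-\rho^\Phi$. For $X\in\g{a}$, the number $2\rho_\Phi(X)$ is the trace of $\ad(X)$ on $\g{n}_\Phi$. Since the semisimple algebra $\g{s}_\Phi$ normalizes $\g{n}_\Phi$, we have
\begin{equation}\label{eq:rho}
\rho_\Phi\vert_{\g{a}^\Phi}=0.
\end{equation}

\begin{lemma}\label{lemma:stabilizer}
Let $\lambda\in\g{a}^*$ be dominant and $\Phi=\{\alpha\in\Lambda:\lambda(X_\alpha)=0\}$. An element of $Q_\Phi$ fixes $\lambda$ if and only if it belongs to $L_\Phi$.
\end{lemma}
\begin{proof}
We have $X_\lambda\in\g{a}_\Phi$, so $L_\Phi$ fixes $\lambda$. Suppose that $\exp Y$ fixes $\lambda$, with $Y\in\g{n}_\Phi$. Then the unipotent operator $\sum_{j\geq0}\ad(Y)^j/(j+1)!$ annihilates $[Y,X_\lambda]$, whence $[Y,X_\lambda]=0$. All roots in $\Sigma^+\setminus\Sigma_\Phi^+$ are positive on $X_\lambda$, so $Y=0$.
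\end{proof}

\subsection{Real spherical subgroups}\label{subsec:spherical}
Consider the open set
\[
U=\{g\in G:\Ad(g)\g{h}+\g{q}=\g{g}\}.
\]
The map $Q\times H\to G$, $(x,h)\mapsto xgh$, has constant rank, and it is a submersion exactly when $g\in U$. Hence $U$ is the union of the open double cosets, and $H$ is real spherical if and only if $U\neq\emptyset$.

\begin{lemma}\label{lemma:cosets}
Every double coset in $Q\backslash G/H$ meets every coset $Kg$. There are only finitely many open double cosets.
\end{lemma}
\begin{proof}
The first claim follows from $G=QKg$. The set $U\cap K$ is Zariski open in the real algebraic group $K$, so it has finitely many connected components. Each of them lies in a single open double coset, and each open double coset meets $K$.
\end{proof}

Let $g\in U$, and project $\Ad(g)\g{h}\cap\g{q}$ to $\g{a}$ along $\g{k}_0\oplus\g{n}$. The codimension of the image in $\g{a}$ is the \emph{real rank} of $G/H$, cf.~\cite{KKS}. The projection is $\Ad(Q)$-invariant, so this number depends only on $QgH$. The proof of Theorem~\ref{th:flat} will show that it is the same for all open double cosets.

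\section{Weight functions and their critical points}\label{sec:weight}

In this section and the next one, $H$ is real spherical. We construct a semi-invariant function whose zero set is the complement of $U$, and we locate its critical points along the cosets $Kg$.

By a \emph{weight function} of weight $\lambda\in\g{a}^*$ we mean a nonzero function $f\colon G\to[0,\infty)$ that is a matrix coefficient of a finite-dimensional representation and satisfies
\begin{equation}\label{eq:weight}
f(m\exp(X)n\,g\,h)=e^{-\lambda(X)}\psi(h)f(g)
\end{equation}
for all $m\in K_0$, $X\in\g{a}$, $n\in N$, $g\in G$ and $h\in H$, where $\psi$ is a positive character of $H$. Weight functions are real analytic. Since $G$ is connected, a product of weight functions is a weight function, and the weights add.

\begin{lemma}\label{lemma:basic}
Let $f$ be a weight function of weight $\lambda$, and let $\Phi=\{\alpha\in\Lambda:\lambda(X_\alpha)=0\}$. Then $f>0$ on $U$, the weight $\lambda$ is dominant, and there is a positive character $\chi$ of $Q_\Phi$ with $f(xg)=\chi(x)f(g)$ for all $x\in Q_\Phi$ and $g\in G$.
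\end{lemma}
\begin{proof}
The zero set of $f$ is a union of double cosets and has empty interior, so it does not meet $U$.

The left translates $g\mapsto f(x^{-1}g)$ span a finite-dimensional $G$-module, in which $f$ has weight $\lambda$ and is annihilated by $\g{n}$. Let $\alpha\in\Sigma^+$ and $0\neq Y\in\g{g}_\alpha$. Then $Y$, $X_\alpha$ and $\theta Y$ span a copy of $\g{sl}_2(\R)$ for which $f$ is a highest weight vector. Therefore $\lambda(X_\alpha)\geq0$, and $\theta Y$ annihilates $f$ if $\lambda(X_\alpha)=0$. It follows that $\g{s}_\Phi$ annihilates $f$. This gives the last claim, because $Q$ and $S_\Phi$ generate $Q_\Phi$.
\end{proof}

We now build a weight function from the Pl\"ucker vector of $\g{h}$. Put $d=\dim\g{h}$ and $r=\dim\g{g}/\g{q}$, so that $d\geq r$. Let $u$ be a generator of $\ext^d\g{h}\subset\ext^d\g{g}$, and let $\omega\in\ext^r\g{g}^*$ be the pullback of a volume form on $\g{g}/\g{q}$. Contracting with $\omega$, we define
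\[
w(g)=\iota_\omega(\Ad(g)u)\in\ext^{d-r}\g{g}.
\]
Compute this in a basis of $\Ad(g)\g{h}$ that extends a basis of $\Ad(g)\g{h}\cap\g{q}$. One finds that $w(g)=0$ if $g\notin U$, and that
\begin{equation}\label{eq:plucker}
w(g)\text{ generates the line }\ext^{d-r}(\Ad(g)\g{h}\cap\g{q})\quad\text{if }g\in U.
\end{equation}
Moreover, for $x\in Q$ and $h\in H$,
\begin{equation}\label{eq:equivariance}
w(xgh)=\det(\Ad(x)\vert_{\g{g}/\g{q}})\,\det(\Ad(h)\vert_{\g{h}})\,\Ad(x)w(g).
\end{equation}

Order the $\g{a}$-weights of $\ext\g{g}$ by their values at a generic vector of $\g{a}$ on which all roots in $\Sigma^+$ are positive. Let $\nu_0$ be the lowest weight such that the component $w(g)_{\nu_0}$ is nonzero for some $g\in G$.

\begin{lemma}\label{lemma:f0}
The function $f_0(g)=\|w(g)_{\nu_0}\|^2$ is a weight function of weight $\lambda_0=4\rho-2\nu_0$, and it vanishes outside $U$.
\end{lemma}
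\begin{proof}
The function $f_0$ is nonzero, it vanishes outside $U$, and it is a matrix coefficient of $\ext^d\g{g}\otimes\ext^d\g{g}$. For $n\in N$ the operator $\Ad(n)-1$ strictly raises weights. As $w(g)$ has no component below $\nu_0$, we get $(\Ad(n)w(g))_{\nu_0}=w(g)_{\nu_0}$. The group $K_0$ acts isometrically on each weight space, and $m\exp(X)n$ has determinant $\pm e^{-2\rho(X)}$ on $\g{g}/\g{q}$. Thus~\eqref{eq:equivariance} gives~\eqref{eq:weight}, with $\lambda=\lambda_0$ and $\psi(h)=\det(\Ad(h)\vert_{\g{h}})^2$.
\end{proof}

Given a weight function $f$, we say that $g\in U$ is \emph{critical} if it is a critical point of the restriction of $f$ to $Kg$. The next lemma is the heart of the argument.

\begin{lemma}\label{lemma:critical}
Let $f$ be a weight function that vanishes outside $U$, with $\lambda$ and $\Phi$ as in Lemma~\ref{lemma:basic}.
\begin{enumerate}[{\rm (a)}]
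\item For every open double coset $O$ and every $y\in G$, the set $Ky\cap O$ contains a critical element.
\item Let $g$ be critical, $x\in Q_\Phi$ and $h\in H$. Then $xgh\in U$, and $xgh$ is critical if and only if $x\in L_\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $O$ is open and closed in $U$, so $f$ vanishes on the boundary of $O$ in $G$. By Lemmas~\ref{lemma:cosets} and~\ref{lemma:basic}, $f$ is positive somewhere on the compact set $Ky\cap\overline{O}$. Its maximum on this set is therefore attained in $Ky\cap O$, which is open in $Ky$. A point where it is attained is critical.

(b) By Lemma~\ref{lemma:basic}, the set $U=\{f>0\}$ is left $Q_\Phi$-invariant. Define $\xi\colon U\to\g{g}^*$ by
\[
\xi(g)(Y)=-\frac{d}{dt}\Big\vert_{t=0}\log f(\exp(tY)g).
\]
By~\eqref{eq:weight}, $\xi(g)$ agrees with $\lambda$ on $\g{q}$. An element $g\in U$ is critical if and only if $\xi(g)$ vanishes on $\g{k}$. Since $\g{g}=\g{k}+\g{q}$ and $\lambda\vert_{\g{k}}=0$, we obtain
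\begin{equation}\label{eq:critical}
g\text{ is critical}\quad\Longleftrightarrow\quad\xi(g)=\lambda.
\end{equation}
For $x\in Q_\Phi$ and $h\in H$ we have
\[
f(\exp(tY)xgh)=\chi(x)\psi(h)f\bigl(\exp(t\Ad(x^{-1})Y)g\bigr),
\]
so $\xi(xgh)=\xi(g)\circ\Ad(x^{-1})$. If $g$ is critical, it follows that $xgh$ is critical exactly when $x$ fixes $\lambda$. Now apply Lemma~\ref{lemma:stabilizer}.
\end{proof}

\section{The structural result}\label{sec:structural}

Here we prove Theorems~\ref{th:flat} and~\ref{th:reduction}. Lemma~\ref{lemma:descent} pushes the action down to a boundary component. Lemma~\ref{lemma:transitive} shows that the action there is transitive, so that no further descent is needed.

With Theorem~\ref{th:cone} in mind, we allow some freedom in the choice of the function. Let $f=f_0f_1$, where $f_1$ is any weight function, for instance $f_1=1$. Then $f$ vanishes outside $U$. Let $\lambda$ be its weight and $\Phi=\{\alpha\in\Lambda:\lambda(X_\alpha)=0\}$. The word critical refers to $f$.

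\begin{lemma}\label{lemma:descent}
Let $g$ be critical and $H'=gHg^{-1}$. Then $G=KAN^\Phi gH$ and $H'\cap Q_\Phi\subset L_\Phi$.
\end{lemma}
\begin{proof}
Let $y\in G$. By Lemma~\ref{lemma:critical}(a), there are $k\in K$, $x\in Q$ and $h\in H$ such that $ky=xgh$ is critical. By Lemma~\ref{lemma:critical}(b), $x\in Q\cap L_\Phi=K_0AN^\Phi$. This proves the first claim.

If $x\in H'\cap Q_\Phi$, then $xg\in gH$. Applying Lemma~\ref{lemma:critical}(b) twice, we see first that $xg$ is critical and then that $x\in L_\Phi$.
\end{proof}

\begin{lemma}\label{lemma:transitive}
If $g$ is critical, then $S_\Phi\subset gHg^{-1}$. Moreover, $\lambda_0=4\rho_\Phi$.
\end{lemma}
\begin{proof}
The weights of $f_0$ and $f_1$ are dominant, and their sum vanishes at $X_\alpha$ for each $\alpha\in\Phi$. Hence $\lambda_0$ vanishes on $\g{a}^\Phi$. Together with~\eqref{eq:rho}, this shows that $\nu_0=2\rho-\lambda_0/2$ agrees with $2\rho^\Phi$ on $\g{a}^\Phi$.

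By Lemma~\ref{lemma:descent}, $\Ad(g)\g{h}\cap\g{q}\subset\g{l}_\Phi\cap\g{q}=\g{g}_0\oplus\g{n}^\Phi$. Thus $w(g)\in\ext(\g{g}_0\oplus\g{n}^\Phi)$ by~\eqref{eq:plucker}. Every weight of this exterior algebra has the form $2\rho^\Phi-\sigma$, where $\sigma$ is a possibly empty sum of roots in $\Sigma_\Phi^+$. Such a sum vanishes on $\g{a}^\Phi$ only if it is empty. The weight $\nu_0$ occurs in $w(g)$ because $f_0(g)>0$. Therefore $\nu_0=2\rho^\Phi$, that is, $\lambda_0=4\rho_\Phi$.

All other weights of $\ext(\g{g}_0\oplus\g{n}^\Phi)$ are lower than $\nu_0$, so they do not occur in $w(g)$. Hence $w(g)$ lies in the weight space of weight $2\rho^\Phi$, which is $(\ext^{\dim\g{n}^\Phi}\g{n}^\Phi)\wedge\ext\g{g}_0$. Then $Y\wedge w(g)=0$ for all $Y\in\g{n}^\Phi$, and~\eqref{eq:plucker} yields $\g{n}^\Phi\subset\Ad(g)\g{h}$.

This conclusion holds for every critical element. By Lemma~\ref{lemma:critical}(b), it holds for $xg$ whenever $x\in L_\Phi$. So $\Ad(g)\g{h}$ contains $\Ad(x^{-1})\g{n}^\Phi$ for all $x\in L_\Phi$. These subspaces span an ideal of $\g{l}_\Phi$ that contains $\g{n}^\Phi$, and hence $\g{s}_\Phi\subset\Ad(g)\g{h}$.
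\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
Every open double coset contains a critical element by Lemma~\ref{lemma:critical}(a). We show that any critical $g$ has the required properties. Lemma~\ref{lemma:descent} gives $G=KAN^\Phi H'$. Taking inverses, $M=H'N^\Phi A\cdot o=H'\cdot F_\Phi$, which is (i). Item (ii) follows from Lemmas~\ref{lemma:descent} and~\ref{lemma:transitive}.

For (iii), choose a basis of $\theta\g{n}_\Phi$ consisting of vectors $Y_j\in\g{g}_{-\beta_j}$, with $\beta_j\in\Sigma^+\setminus\Sigma_\Phi^+$. As $\g{h}'+\g{q}_\Phi=\g{g}$, there are $Z_j\in\g{q}_\Phi$ with $Y_j+Z_j\in\g{h}'$. These vectors span a complement of $\g{h}'\cap\g{q}_\Phi=\g{h}'\cap\g{l}_\Phi$ in $\g{h}'$. For $t\geq0$ the operators $\Ad(\exp tX)$ fix $\g{l}_\Phi$ pointwise and are uniformly bounded on $\g{q}_\Phi$. Since $\beta_j(X)<0$, we get
\[
e^{t\beta_j(X)}\Ad(\exp tX)(Y_j+Z_j)\longrightarrow Y_j\quad\text{as }t\to\infty,
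\]
and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flat}]
Take a critical element $g$ in a given open double coset, and put $H'=gHg^{-1}$. Since $N^\Phi\subset S_\Phi\subset H'$, Lemma~\ref{lemma:descent} gives $G=KAgH$, or equivalently $G=KAH'$.

By Theorem~\ref{th:reduction}(ii) we have $\g{h}'\cap\g{q}=(\g{h}'\cap\g{g}_0)\oplus\g{n}^\Phi$. Let $\g{b}$ be the projection of $\g{h}'\cap\g{g}_0$ to $\g{a}$, and let $\g{c}$ be the orthogonal complement of $\g{b}$ in $\g{a}$. Then $\dim\g{c}$ is the real rank. Also $\g{c}\subset\g{a}_\Phi$, because $\g{a}^\Phi\subset\g{h}'$.

Let $X\in\g{c}$ and $Y\in\g{b}$, and choose $T\in\g{k}_0$ with $T+Y\in\g{h}'$. These three vectors commute, so
\[
\exp(X+Y)=\exp(-T)\exp(X)\exp(T+Y)\in K\exp(X)H'.
\]
Thus $G=K\exp(\g{c})H'$. This means that the flat $\Xi=\exp(\g{c})\cdot o$ meets every $H'$-orbit, and hence $g^{-1}\cdot\Xi$ meets every $H$-orbit.

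It remains to compute the cohomogeneity. The map $H'\times\Xi\to M$ is onto, so by Sard's theorem some orbit has codimension at most $\dim\g{c}$. On the other hand, $\g{h}'+\g{q}=\g{g}$ gives
\[
\dim\g{h}'=\dim\g{n}+\dim\g{n}^\Phi+\dim(\g{h}'\cap\g{k}_0)+\dim\g{b}.
\]
The subspace
\[
(\g{h}'\cap\g{k}_0)\oplus\{Y+\theta Y:Y\in\g{n}^\Phi\}
\]
lies in $\g{h}'\cap\g{k}$ and centralizes $\g{c}$. It is therefore contained in the isotropy algebra at every point of $\Xi$. As $\Xi$ meets all orbits, each of them has dimension at most $\dim\g{n}+\dim\g{b}=\dim M-\dim\g{c}$. So the cohomogeneity is $\dim\g{c}$.
\end{proof}

\begin{remark}\label{rem:explicit}
The flat can be recognized by a linear condition. Take $f=f_0$, let $g\in U$, and put $\g{h}'=\Ad(g)\g{h}$. The formula for $\psi$ in the proof of Lemma~\ref{lemma:f0} gives $\xi(g)(Y)=-2\tr(\ad(Y)\vert_{\g{h}'})$ for $Y\in\g{h}'$. Since $\g{g}=\g{h}'+\g{q}$, it follows from~\eqref{eq:critical} and Lemma~\ref{lemma:transitive} that $g$ is critical if and only if
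\[
2\rho_\Phi(Y)+\tr(\ad(Y)\vert_{\g{h}'})=0\qquad\text{for all }Y\in\g{h}'.
\]
Whenever this holds, $G=KAgH$.
\end{remark}

\section{Applications}\label{sec:applications}

We now derive the exact polar decomposition (\S\ref{subsec:cone}) and the characterization of real spherical subgroups (\S\ref{subsec:converse}). We finish with the two examples announced in the introduction (\S\ref{subsec:examples}).

\subsection{The polar decomposition}\label{subsec:cone}
So far we have maximized inside one open double coset. Maximizing over the whole of $Ky$ gives control on the $A$-component.

\begin{proof}[Proof of Theorem~\ref{th:cone}]
As $V$ is irreducible, each weight $\nu\neq\mu$ of $V$ is $\mu$ plus a nonempty sum of positive roots, and the orbit of $v$ spans $V$. Hence $f_1(y)=\|(yv)_\mu\|^2$ is a weight function. We apply Section~\ref{sec:structural} to $f=f_0f_1$, and choose critical elements $g_1,\dots,g_s$, one in each open double coset.

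We need two estimates. First, the seminorm $z\mapsto\max_{k\in K}\|(kz)_\mu\|$ on $V$ is a norm: since $G=QK$, its null space is a proper $G$-submodule. So there is $c_1>0$ with
\begin{equation}\label{eq:norm}
\max_{Ky}f_1\geq c_1\|yv\|^2\qquad\text{for all }y\in G.
\end{equation}
Second, for $j=0,1$ the functions $k\mapsto f_j(ky)$, $y\in G$, lie in a fixed finite-dimensional space $E_j$ of analytic functions on $K$. As $K$ is connected, the product of nonzero elements of $E_0$ and $E_1$ is nonzero. By compactness of the unit spheres of $E_0$ and $E_1$, there is $c_2>0$ with
\begin{equation}\label{eq:product}
\max_{Ky}f\geq c_2\,\max_{Ky}f_0\,\max_{Ky}f_1\qquad\text{for all }y\in G.
\end{equation}

Fix $y\in G$, and let $y'\in Ky$ be a point where $f\vert_{Ky}$ attains its maximum. This maximum is positive, so $y'$ lies in $U$ and is critical. Since $0<f_0(y')\leq\max_{Ky}f_0$, the estimates~\eqref{eq:norm} and~\eqref{eq:product} give
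\begin{equation}\label{eq:dominates}
\|(y'v)_\mu\|^2\geq c_1c_2\|y'v\|^2.
\end{equation}
By Lemma~\ref{lemma:critical}(b), $y'\in K_0AN^\Phi g_iH$ for some $i$. Lemma~\ref{lemma:transitive} then allows us to write $y'=m\exp(X)g_ih$, with $m\in K_0$, $X\in\g{a}$ and $h\in H$. The element $m$ affects neither side of~\eqref{eq:dominates}, and $h$ multiplies both sides by the same factor. Hence, for every weight $\nu$,
\[
e^{2\mu(X)}\|(g_iv)_\mu\|^2\geq c_1c_2\,e^{2\nu(X)}\|(g_iv)_\nu\|^2.
\]
Thus there is $R>0$, independent of $y$, such that $(\nu-\mu)(X)\leq R$ whenever $(g_iv)_\nu\neq0$.

Choose $X_1\in\g{a}$ with $\alpha(X_1)\geq R$ for all $\alpha\in\Lambda$. Then $X-X_1\in\mathcal{C}(g_i)$, and so
\[
y\in K\exp(\mathcal{C}(g_i))\exp(X_1)g_iH.
\]
The element $\exp(X_1)g_i$ is critical, lies in the same double coset as $g_i$, and defines the same cone. Replacing each $g_i$ by $\exp(X_1)g_i$ completes the proof.
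\end{proof}

\subsection{A characterization of real spherical subgroups}\label{subsec:converse}
We use two classical facts. By Rosenlicht's theorem, an irreducible complex variety on which an algebraic group acts without an open orbit carries a nonconstant invariant rational function~\cite[\S2]{PV}. The coordinate ring of a simply connected complex semisimple group is factorial, and its units are the nonzero constants; see~\cite{KKLV}.

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Theorem~\ref{th:flat} gives (i)$\Rightarrow$(ii). If (ii) holds, the flat lies in a maximal flat $g^{-1}A\cdot o$, and then $G=KAgH$, which gives (iii).

Assume that (iii) holds and that (i) fails. Both assumptions pass to $\Ad(G)$ and to its finite covers. So we may suppose that $G$ is a connected real form of a simply connected complex semisimple group $G_\C$. After enlarging $\mathcal{F}$, we may also suppose that $H$ is connected. Let $Q_\C$ and $H_\C$ be the connected algebraic subgroups of $G_\C$ with Lie algebras $\g{q}_\C$ and $\g{h}_\C$.

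The condition $\Ad(g)\g{h}_\C+\g{q}_\C\neq\g{g}_\C$ holds on $G$, and hence on $G_\C$ by Zariski density. Thus $Q_\C\times H_\C$ has no open orbit on $G_\C$, and there is a nonconstant invariant rational function $\varphi_1/\varphi_2$, with $\varphi_1,\varphi_2\in\C[G_\C]$ coprime. By unique factorization, $\varphi_1$ and $\varphi_2$ are semi-invariants of $Q_\C\times H_\C$ with the same character.

Let $G_\C$ act on $\C[G_\C]$ by $(g\varphi)(x)=\varphi(xg)$. Let $W$ be the finite-dimensional submodule generated by the plane $E=\C\varphi_1\oplus\C\varphi_2$. The group $H$ acts on $E$ by scalars. Give $W$ a Hermitian norm for which the restricted weight spaces are orthogonal, and denote by $\pi_\nu$ the projections onto them. We say that a complex line $D\subset E$ \emph{collapses} if there is a sequence $y_j\in G$ whose operator norms satisfy
\[
\|y_j\vert_D\|\big/\|y_j\vert_E\|\longrightarrow0.
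\]
We count these lines in two ways.

\emph{Infinitely many lines collapse.} All functions in $W$ transform under left translation by $Q_\C$ with the same character. Hence the evaluation $\varepsilon\colon\varphi\mapsto\varphi(e)$ spans a $Q_\C$-stable line in $W^*$. Its translates are the evaluations at all points of $G_\C$, so it generates $W^*$. Consequently $W^*$ is generated from $\varepsilon$ by $\theta\g{n}$. Dually, $W$ has a lowest restricted weight $\eta$, all other weights are $\eta$ plus sums of positive roots, and $\pi_\eta\varphi=\varphi(e)z$ for a fixed vector $z\neq0$.

Take $X\in\g{a}$ on which all roots in $\Sigma^+$ are negative. For $g\in G$ and $\varphi\in E$ we obtain
\[
e^{-t\eta(X)}\exp(tX)g\varphi\longrightarrow\varphi(g)z\quad\text{as }t\to\infty.
\]
So the line $\{\varphi\in E:\varphi(g)=0\}$ collapses whenever $\varphi_2(g)\neq0$. This gives infinitely many lines, because $\varphi_1/\varphi_2$ takes infinitely many values on the Zariski dense subgroup $G$.

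\emph{Only finitely many lines collapse.} Let $D$ collapse along $y_j$. By (iii), after passing to a subsequence we can write $y_j=x_j\exp(X_j)bh_j$, with $x_j\in\Omega$, $X_j\in\g{a}$, $h_j\in H$ and a fixed $b\in\mathcal{F}$. Since $\Omega$ is compact and $h_j$ is a scalar on $E$, the line $D$ also collapses along $\exp(X_j)b$.

Passing to a further subsequence, we may assume that one and the same weight $\nu$ maximizes $e^{\nu(X_j)}\|\pi_\nu b\vert_E\|$ for all $j$. Then $\pi_\nu b\vert_E\neq0$ and
\[
\frac{\|\exp(X_j)b\vert_D\|}{\|\exp(X_j)b\vert_E\|}\geq\frac{\|\pi_\nu b\vert_D\|}{(\dim W)\,\|\pi_\nu b\vert_E\|}.
\]
The right-hand side does not depend on $j$, so it is zero. Hence $D$ is the kernel of $\pi_\nu b\vert_E$. There are only finitely many pairs $(\nu,b)$, and so only finitely many such lines. This contradiction proves (iii)$\Rightarrow$(i).
\end{proof}

\subsection{Examples}\label{subsec:examples}
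The diagonal action on a product of two homothetic irreducible spaces is hyperpolar~\cite[\S3]{DDO}. With three real hyperbolic factors perpendicularity is lost, but the flat remains.

\begin{example}\label{ex:triple}(\emph{Triple spaces.})
Let $G=G_1\times G_1\times G_1$ with $G_1=\s{SO}^0_{1,n}$, $n\geq2$, and let $H$ be the diagonal subgroup. Choose unit vectors $X_1,X_2,X_3\in\g{p}_1$ with $X_1+X_2+X_3=0$. Let $\g{a}=\R X_1\times\R X_2\times\R X_3$, with the positive root of the $i$th factor positive on $X_i$.

The three rays $\exp(tX_i)\cdot o$ in $\R\s{H}^n$ have distinct endpoints, so $e\in U$. Also $\Phi=\emptyset$, because no conjugate of $H$ contains a simple factor of $G$. The functional $\rho$ is a multiple of $(Y_1,Y_2,Y_3)\mapsto\sum_i\langle X_i,Y_i\rangle$, which vanishes on the semisimple algebra $\g{h}$. Remark~\ref{rem:explicit} now gives $G=KAH$, in agreement with~\cite{DKS}.

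The slice representation at the base point is the sum of two copies of the standard representation of $\s{SO}_n$, which is not polar. Therefore no flat meets all orbits perpendicularly.
\end{example}

\begin{example}\label{ex:nonalgebraic}(\emph{A nonalgebraic subgroup.})
Let $G=\s{SL}_3(\R)\times\s{SL}_2(\R)\times\s{SL}_2(\R)$. Then $M=M_1\times\R\s{H}^2\times\R\s{H}^2$, where $M_1$ is the space of inner products on $\R^3$ up to scale. Let $\Pi$ be the plane $x_1+x_2+x_3=0$. Restriction to $\Pi$ is a map $M_1\to\R\s{H}^2$ onto a boundary component. Its fibers are the orbits of the group $J\subset\s{SL}_3(\R)$ of matrices that act on $\Pi$ by positive scalars.

Let $R_t\in\s{SO}_3$ be the rotation by the angle $t$ about the normal line of $\Pi$, let $r_t\in\s{SO}_2$ be the plane rotation, and let $a_t=\mathrm{diag}(e^t,e^{-t})$. Denote by $N_1$ the upper unitriangular subgroup of $\s{SL}_2(\R)$, and consider the closed connected group
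\[
H=\{(R_{\sqrt2\,t},r_t,a_t):t\in\R\}\cdot(J\times\{e\}\times N_1).
\]
The quotient of $M$ by $J\times\{e\}\times N_1$ is $\R\s{H}^2\times\R\s{H}^2\times\R$. On it, $H$ rotates the first two factors with rationally independent speeds and translates the third.

The flat of diagonal forms $t_1x_1^2+t_2x_2^2+t_3x_3^2$ in $M_1$ projects onto an open ideal triangle $\Delta$ that contains the first center of rotation. Hence some maximal flat of $M$ projects onto $\Delta\times\gamma\times\R$, where $\gamma$ is a geodesic through the second center. Given a point of the quotient, its second coordinate can be rotated into $\gamma$ by all $t$ in some progression $t_0+\pi\mathbb{Z}$. Along this progression the first coordinate is dense in its circle of rotation, and that circle meets the open set $\Delta$. So the flat meets every $H$-orbit.

Nevertheless, $H$ is not real spherical. A point of $G/Q$ consists of a full flag in $\R^3$ and two lines in $\R^2$. Intersect the plane of the flag with $\Pi$ and keep the first of the two lines. This defines an $H$-equivariant submersion from a dense open invariant subset of $G/Q$ onto $\R\s{P}^1\times\R\s{P}^1$. On this surface $H$ acts through a one-parameter group, so it has no open orbit on $G/Q$.
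\end{example}

\end{document}
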